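\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lie}{\mathrm{L}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hone}{H^{1}_{\overline{\dd}^{\gamma}}}

\title{A Short Proof of the Unimodularity Criteria\\ for Coupling Poisson Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Pedroza, Velasco-Barreras and Vorobiev on the modular class of a Poisson manifold around a possibly singular symplectic leaf, and of the criteria for coupling Poisson structures on which it rests. The main step is a parity argument, which shows that the coupling form contributes nothing to the divergence of a Poisson vector field. The proof needs neither the curvature of the connection nor the structure equations of the coupling data.

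\medskip\noindent\emph{Mathematics Subject Classification:} 53D17; 53C12; 53C05.
\end{abstract}

\section{Introduction}

An orientable Poisson manifold $(M,\Pi)$ is called unimodular if it carries a volume form preserved by all Hamiltonian flows. This happens exactly when its modular class $\Mod(M,\Pi)\in H^1_\Pi(M)$ is zero \cite{Ko,We97}. For regular Poisson structures, the question is decided by the Reeb class of the symplectic foliation \cite{We97,AB}.

Around a singular embedded leaf $S$, the answer was found by Pedroza, Velasco-Barreras and Vorobiev \cite{PVV}. There are two obstructions. First, the transverse Poisson structure has to be unimodular. Second, if its germ at one point of $S$ is unimodular, then the modular class near $S$ is represented by a 1-cocycle $\theta$ with values in transverse Casimir functions, and the class of $\theta$ has to vanish. These statements come from an analysis of coupling Poisson structures on foliated manifolds \cite{Vo,Va}. The criteria were extended to almost coupling structures in dimension five in \cite{FRV}.

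The proof in \cite{PVV} expands $\dd\,\ii_\Pi\Omega$ into bigraded components, for a suitable volume form $\Omega$. One term is removed by the covariant closedness of the coupling form $\sigma$, and two others cancel by the curvature identity. The cocycle property of $\theta$ is a further computation with the structure equations. The vanishing criterion uses an exact sequence for $H^1_\Pi(M)$ from \cite{VV}, and the passage to a leaf uses a locally trivial Poisson fibration around $S$.

Our purpose is to prove the same results without these tools. We show that every Poisson vector field $X$ satisfies
\begin{equation}\label{eq:intro}
\dv^{\Omega}X=\theta(X)+(\text{leaf-wise divergence of the vertical part of }X).
\end{equation}
The reason is that $\langle\sigma^l,\Pi^l\rangle$ is constant, where $2l$ is the codimension of the foliation, and $\Pi^l$ has no components of odd vertical degree (Lemma \ref{lem:key}). For Hamiltonian $X$, identity \eqref{eq:intro} is the formula of \cite{PVV} for the modular vector field (Proposition \ref{prop:formula}). The cocycle property of $\theta$ then just says that the modular vector field is Poisson (Theorem \ref{thm:criterion}). The main theorem, on neighborhoods of a leaf, follows by patching local invariant volume forms (Theorem \ref{thm:main}). Besides the basic properties of modular vector fields and coupling tensors recalled below, we use only Weinstein's splitting theorem, and that only in the last proof.

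The criteria themselves are due to \cite{PVV}, as is the idea of patching with a partition of unity on the base. Lemma \ref{lem:cocycle} is a direct proof of a part of the exact sequence of \cite{VV}. The closest relative of our main step that we know is in Frejlich and M\u{a}rcu\c{t} \cite[Lemma 1 and Theorem 1]{FM}. They contract an invariant density with a power of $\Pi$ to get a closed form that restricts to a density on a Poisson transversal. The same normalization relates our volume forms on $M$ and on the leaves of the foliation, and it is familiar from the measure for second class constraints \cite{Se}.

Section \ref{sec:prelim} fixes the notation. The divergence identity is proved in Section \ref{sec:modular} and the criteria for coupling structures in Section \ref{sec:criteria}. Section \ref{sec:flat} recovers the criterion of \cite{PVV} for the flat case and is not needed afterwards. Section \ref{sec:leaf} contains the main theorem.

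\section{Preliminaries: Volume Forms and Foliations}\label{sec:prelim}

\paragraph{Modular Classes.}
We write $X_f=\Pi^\sharp\dd f$ and $\{f,g\}=\Pi(\dd f,\dd g)=X_f(g)$. For a volume form $\Omega$, the modular vector field is defined by $Z^\Omega_\Pi(f)=\dv^\Omega X_f$. It is a Poisson vector field, and $Z_\Pi^{e^h\Omega}=Z_\Pi^\Omega-X_h$ \cite{Ko,We97}. Its class $\Mod(M,\Pi)$ in the space $H^1_\Pi(M)$ of Poisson vector fields modulo Hamiltonian ones therefore vanishes if and only if $Z_\Pi^\Omega=0$ for some $\Omega$. Such an $\Omega$ is called \emph{invariant}.

Let $\cV$ be a regular foliation of $M$ with tangent bundle $\V$ of rank $k$. Vectors in $\V$ are called \emph{vertical}. A vector field $X$, possibly defined only locally, is \emph{projectable} if its bracket with every vertical field is vertical. A \emph{leaf-wise volume form} is a nowhere vanishing $\tau\in\Gamma(\wedge^k\V^*)$. For a vertical field $Y$, let $\dv^\tau Y$ be its divergence computed on each leaf.

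If $P\in\Gamma(\wedge^2\V)$ is a Poisson tensor, then
\[
Z_P^\tau(f):=\dv^\tau(P^\sharp\dd f)
\]
defines a vertical vector field, which restricts to the modular vector field of each leaf of $\cV$. Its class modulo Hamiltonian fields of $P$ is the modular class $\Mod(M,\cV,P)$ of the \emph{Poisson foliation} $(M,\cV,P)$. As before, this class vanishes if and only if $Z^\tau_P=0$ for some $\tau$.

\paragraph{The Divergence Form.}
Choose a splitting $TM=\HH\oplus\V$ and let $\gamma:TM\to\V$ be the projection. Denote the annihilators by $\V^0$ and $\HH^0$. Multivectors in $\wedge^p\HH\otimes\wedge^q\V$ and forms in $\wedge^p\V^0\otimes\wedge^q\HH^0$ have bidegree $(p,q)$, and $\dd^\gamma_{1,0}$ is the component of $\dd$ of bidegree $(1,0)$. A leaf-wise volume form $\tau$ extends uniquely to a form $\tau_\gamma$ of bidegree $(0,k)$. The \emph{divergence form} $\theta^\gamma_\tau\in\Gamma(\V^0)$ is defined by
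\[
\dd^\gamma_{1,0}\tau_\gamma=\theta^\gamma_\tau\wedge\tau_\gamma .
\]
For every vector field $X$, the restriction of $\Lie_X\tau_\gamma$ to the leaves is
\begin{equation}\label{eq:cartan}
(\Lie_X\tau_\gamma)|_{\V}=\bigl(\theta^\gamma_\tau(X)+\dv^\tau(\gamma X)\bigr)\,\tau .
\end{equation}
This is Cartan's formula. Indeed, $\dd\tau_\gamma$ is $\theta^\gamma_\tau\wedge\tau_\gamma$ plus terms with at least two factors in $\V^0$, so $\ii_X\dd\tau_\gamma$ restricts to $\theta^\gamma_\tau(X)\tau$. The other summand, $\dd\,\ii_X\tau_\gamma=\dd\,\ii_{\gamma X}\tau_\gamma$, restricts to $\dv^\tau(\gamma X)\tau$.

Note also that for $\varsigma\in\Gamma(\wedge^{\mathrm{top}}\V^0)$, a product $\varsigma\wedge\alpha$ depends only on the restriction $\alpha|_\V$.

\section{Divergence of Poisson Vector Fields}\label{sec:modular}

A Poisson tensor $\Pi$ is \emph{$\cV$-coupling} if $\HH:=\Pi^\sharp(\V^0)$ is complementary to $\V$ \cite{Vo,Va}. From now on, $\gamma$ and the bigrading refer to this $\HH$. By its definition, $\Pi(\V^0,\HH^0)=0$, so
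\[
\Pi=\Pi_H+P,\qquad \Pi_H\in\Gamma(\wedge^2\HH),\quad P\in\Gamma(\wedge^2\V).
\]
Consequently,
\begin{equation}\label{eq:image}
\gamma\circ\Pi^\sharp=P^\sharp,\qquad \Pi^\sharp(T^*M)=\HH\oplus P^\sharp(T^*M).
\end{equation}
The tensor $P$ is Poisson \cite{Vo,Va}; we need this only to speak of its modular class.

The map $\Pi_H^\sharp:\V^0\to\HH$ is an isomorphism, so $\HH$ has even rank $2l$. The \emph{coupling form} $\sigma\in\Gamma(\wedge^2\V^0)$ is given by $\sigma^\flat|_\HH=-(\Pi_H^\sharp|_{\V^0})^{-1}$. At each point there are dual bases of $\HH$ and $\V^0$ in which $\Pi_H=\sum e_i\wedge e_{l+i}$ and $\sigma=\sum e^i\wedge e^{l+i}$. Since $\sigma$ annihilates vertical vectors, the exterior powers satisfy
\begin{equation}\label{eq:pairing}
\langle\sigma^l,\Pi^l\rangle=\langle\sigma^l,\Pi_H^l\rangle=(l!)^2 .
\end{equation}
In particular, $\sigma^l$ vanishes nowhere. Thus, over any open subset of $M$, the formula
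\begin{equation}\label{eq:volume}
\Omega=\sigma^l\wedge\tau_\gamma
\end{equation}
is a bijection between leaf-wise volume forms $\tau$ and volume forms $\Omega$.

\begin{lemma}\label{lem:key}
If $\Lie_X\Pi=0$, then $(\Lie_X\sigma^l)\wedge\tau_\gamma=0$, and
\begin{equation}\label{eq:key}
\dv^\Omega X=\theta^\gamma_\tau(X)+\dv^\tau(\gamma X).
\end{equation}
\end{lemma}

\begin{proof}
Locally, $\sigma^l$ is a product of $2l$ sections of $\V^0$. By the Leibniz rule,
\[
\Lie_X\sigma^l=a\,\sigma^l+\eta,
\]
where $a$ is a function and $\eta$ has bidegree $(2l-1,1)$. All components of $\Pi^l=(\Pi_H+P)^l$ have even vertical degree, so $\langle\eta,\Pi^l\rangle=0$. Differentiating \eqref{eq:pairing} along $X$ gives
\[
0=\langle\Lie_X\sigma^l,\Pi^l\rangle=a\,(l!)^2 ,
\]
so $a=0$. Moreover, $\eta\wedge\tau_\gamma=0$, because its vertical degree is $k+1$. This proves the first claim. Hence $\Lie_X\Omega=\sigma^l\wedge\Lie_X\tau_\gamma$, and \eqref{eq:key} follows from \eqref{eq:cartan}.
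\end{proof}

\begin{proposition}\label{prop:formula}
For the volume form \eqref{eq:volume},
\begin{equation}\label{eq:formula}
Z^\Omega_\Pi=-\Pi_H^\sharp\theta^\gamma_\tau+Z_P^\tau .
\end{equation}
The two summands are the components of $Z_\Pi^\Omega$ in $\HH$ and in $\V$, respectively.
\end{proposition}

\begin{proof}
Put $X=X_f$ in \eqref{eq:key}. Then $\theta^\gamma_\tau(X_f)=-(\Pi_H^\sharp\theta^\gamma_\tau)(f)$ and $\gamma X_f=P^\sharp\dd f$.
\end{proof}

\section{The Obstructions to Unimodularity}\label{sec:criteria}

We need the cochain complex $(\cC^\bullet,\overline{\dd}^\gamma)$ of \cite{VV,PVV} only in low degrees. Here $\cC^0$ is the space of Casimir functions of $P$. The space $\cC^1$ consists of the forms $\beta\in\Gamma(\V^0)$ such that $\beta(X)$ is a Casimir function of $P$ for every local projectable $X$. The differential $\overline{\dd}^\gamma$ is the restriction of $\dd^\gamma_{1,0}$. Thus a \emph{1-cocycle} is a form $\beta\in\cC^1$ such that $\dd\beta$ vanishes on $\HH\times\HH$, and $\Hone$ is the space of 1-cocycles modulo $\dd^\gamma_{1,0}\cC^0$.

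\begin{lemma}\label{lem:cocycle}
Let $\beta\in\Gamma(\V^0)$. The vector field $\Pi_H^\sharp\beta=\Pi^\sharp\beta$ is Poisson if and only if $\beta$ is a 1-cocycle. It is Hamiltonian if and only if $\beta\in\dd^\gamma_{1,0}\cC^0$. Hence $\Pi_H^\sharp$ induces an injective map
\[
(\Pi_H^\sharp)^*:\Hone\longrightarrow H^1_\Pi(M).
\]
\end{lemma}

\begin{proof}
Put $W=\Pi^\sharp\beta$, so that $W(f)=-\beta(X_f)$. Since $X_{\{f,g\}}=[X_f,X_g]$,
\[
(\Lie_W\Pi)(\dd f,\dd g)=W\{f,g\}-\{Wf,g\}-\{f,Wg\}=\dd\beta(X_f,X_g).
\]
By \eqref{eq:image}, $W$ is therefore Poisson if and only if $\dd\beta$ vanishes on all pairs of vectors in $\HH\oplus P^\sharp(T^*M)$.

On two vertical vectors it always vanishes, because $\beta$ restricts to zero on the leaves of $\cV$. For $X$ projectable and $Y=P^\sharp\dd g$, both $Y$ and $[Y,X]$ are vertical, so
\[
\dd\beta(Y,X-\gamma X)=\dd\beta(Y,X)=Y(\beta(X)).
\]
The fields $X-\gamma X$ span $\HH$ locally, so vanishing on mixed pairs means that $\beta\in\cC^1$. Vanishing on $\HH\times\HH$ is the remaining cocycle condition.

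Finally, $X_h=\Pi_H^\sharp\dd^\gamma_{1,0}h+P^\sharp\dd h$. Comparing components, we see that $W=X_h$ if and only if $h\in\cC^0$ and $\beta=\dd^\gamma_{1,0}h$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\Pi$ be a coupling Poisson structure for an orientable foliation $\cV$ of $M$.
\begin{itemize}
\item[(a)] $\Pi$ is unimodular if and only if $Z_P^\tau=0$ and $\theta_\tau^\gamma=0$ for some leaf-wise volume form $\tau$. In particular, $\Mod(M,\Pi)=0$ implies $\Mod(M,\cV,P)=0$.
\item[(b)] Suppose that $\Mod(M,\cV,P)=0$, and take any $\tau$ with $Z_P^\tau=0$. Then $\theta^\gamma_\tau$ is a 1-cocycle, its class in $\Hone$ does not depend on the choice of such $\tau$, and
\[
\Mod(M,\Pi)=-(\Pi_H^\sharp)^*[\theta^\gamma_\tau].
\]
Moreover, $\Pi$ is unimodular if and only if $[\theta^\gamma_\tau]=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Every volume form is of the type \eqref{eq:volume}. It is invariant exactly when both components in \eqref{eq:formula} vanish, and $\Pi_H^\sharp$ is injective on $\V^0$.

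(b) By \eqref{eq:formula}, $-\Pi_H^\sharp\theta^\gamma_\tau$ is a modular vector field of $\Pi$, and hence a Poisson vector field. By Lemma \ref{lem:cocycle}, $\theta^\gamma_\tau$ is a 1-cocycle, and its class is the unique preimage of $-\Mod(M,\Pi)$ under the injective map $(\Pi_H^\sharp)^*$. This proves all the claims.
\end{proof}

\section{The Flat Case}\label{sec:flat}

Let $\cF$ be a foliation with $TM=T\cF\oplus\V$ whose projectable tangent fields preserve $P$. Let $\gamma_0$ be the corresponding projection onto $\V$, and put $\partial_\cF=\dd_{1,0}^{\gamma_0}$. The coupling structure $\Pi$ is \emph{strongly compatible} with $\cF$ if, for some $\mu\in\Gamma(\V^0)$,
\begin{equation}\label{eq:compatible}
\gamma X-\gamma_0X=P^\sharp\dd(\mu(X))\qquad\text{for all projectable }X.
\end{equation}
The Reeb class $\Mod(\cF)$ is the foliated cohomology class of the 1-form $\lambda$ on $T\cF$ given by $\Lie_X\tau_{\gamma_0}=\lambda(X)\tau_{\gamma_0}$ for $X\in\Gamma(T\cF)$. By \eqref{eq:cartan}, $\lambda=\theta_\tau^{\gamma_0}|_{T\cF}$. So $\Mod(\cF)=0$ if and only if $\theta_\tau^{\gamma_0}\in\partial_\cF C^\infty(M)$.

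\begin{corollary}
Let $\cV$ be orientable and $\Pi$ strongly compatible with $\cF$. If $\Pi$ is unimodular, then $\Mod(\cF)=0$ and $\Mod(M,\cV,P)=0$. The converse holds whenever $\partial_\cF C^\infty(M)\cap\cC^1=\partial_\cF\cC^0$.
\end{corollary}

\begin{proof}
Suppose that $Z_P^\tau=0$. For projectable $X$, the flow of $X$ preserves $\cV$, so the left side of \eqref{eq:cartan} is the same for $\gamma$ and $\gamma_0$. By \eqref{eq:compatible},
\[
\theta_\tau^{\gamma_0}(X)-\theta_\tau^{\gamma}(X)=\dv^\tau(\gamma X-\gamma_0X)=Z_P^\tau(\mu(X))=0 .
\]
Thus $\theta_\tau^{\gamma_0}=\theta_\tau^\gamma$, and the first claim follows from Theorem \ref{thm:criterion}(a).

For the converse, choose $\tau$ with $Z_P^\tau=0$. Then $\theta^\gamma_\tau$ lies in $\partial_\cF C^\infty(M)$, and also in $\cC^1$ by Theorem \ref{thm:criterion}(b). So $\theta_\tau^\gamma=\partial_\cF h$ with $h\in\cC^0$. By \eqref{eq:compatible}, $\partial_\cF h=\dd^\gamma_{1,0}h$ for a Casimir function $h$. Hence $[\theta^\gamma_\tau]=0$ and $\Pi$ is unimodular.
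\end{proof}

\section{Unimodularity around a Symplectic Leaf}\label{sec:leaf}

Let $(S,\omega)$ be an embedded symplectic leaf of dimension $2l$ in an orientable Poisson manifold $(M,\Pi)$. A \emph{coupling neighborhood} is an open set $N\supset S$ with a submersion $\pi:N\to S$ such that $\pi|_S=\mathrm{Id}$ and $\Pi|_N$ is coupling for the foliation $\cV^\pi$ by the fibers of $\pi$. Every sufficiently small tubular neighborhood is one \cite{Vo}, and so is every open subset of $N$ containing $S$. The vertical part $P$ of $\Pi|_N$ is called the \emph{transverse Poisson structure} of $S$.

We use the splitting theorem in the following form \cite{We83}. Let $N_q$ be a submanifold through $q\in S$ with $T_qM=T_qS\oplus T_qN_q$. Near $q$ it inherits a Poisson structure $P_q$, whose germ does not depend on $N_q$ up to isomorphism. The germ of $(M,\Pi)$ at $q$ is isomorphic to that of the product of the standard symplectic $\mathbb{R}^{2l}$ with $(N_q,P_q)$. For a fiber $N_q=\pi^{-1}(q)$, the structure $P_q$ is the restriction of $P$. The germ of $P_q$ is \emph{unimodular} if some neighborhood of $q$ in $N_q$ has an invariant volume form.

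\begin{proposition}\label{prop:necessary}
Suppose that $\Pi$ is unimodular on a neighborhood of $S$, and let $N$ be a coupling neighborhood contained in it. Then the Poisson manifold $(N,P)$ and all the fibers $(N_q,P_q)$ are unimodular.
\end{proposition}

\begin{proof}
Theorem \ref{thm:criterion}(a) gives $\tau$ with $Z_P^\tau=0$, and its restriction to each fiber is invariant. For $Y=P^\sharp\dd f$ we have $\Lie_Y\pi^*\omega^l=0$, because $Y$ is vertical, and $(\Lie_Y\tau_\gamma)|_\V=0$ by \eqref{eq:cartan}. Hence $\pi^*\omega^l\wedge\tau_\gamma$ is an invariant volume form of $(N,P)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be an embedded symplectic leaf of an orientable Poisson manifold $(M,\Pi)$, and suppose that the germ of $P_q$ is unimodular at one point $q\in S$. Then every coupling neighborhood $N_0$ of $S$ contains a coupling neighborhood $N$ carrying a leaf-wise volume form $\tau$ of $\cV^\pi$ with $Z_P^\tau=0$.

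For any such $\tau$, the form $\theta_\tau^\gamma$ is a 1-cocycle of $(\cC^\bullet,\overline{\dd}^\gamma)$. The modular vector field of $\Pi|_N$ relative to $\sigma^l\wedge\tau_\gamma$ equals $-\Pi_H^\sharp\theta_\tau^\gamma$, so it is tangent to the symplectic foliation, and
\[
\Mod(N,\Pi|_N)=-(\Pi_H^\sharp)^*[\theta^\gamma_\tau].
\]
Moreover, $\Pi|_N$ is unimodular if and only if $[\theta_\tau^\gamma]=0$.
\end{theorem}

\begin{proof}
The second paragraph follows from Proposition \ref{prop:formula} and Theorem \ref{thm:criterion}(b). It remains to construct $N$ and $\tau$.

By the splitting theorem, $\Pi$ has an invariant volume form near $q$, namely the product of the Liouville form with an invariant volume form of $P_q$. Every $x\in S$ is reached from $q$ by a composition of Hamiltonian flows, and these preserve $\Pi$. So each $x\in S$ has a connected open neighborhood $U_x\subset N_0$ with an invariant volume form $\Omega_x$. Changing signs if necessary, we make all $\Omega_x$ positive for a fixed orientation of $M$. Write $\Omega_x=\sigma^l\wedge(\tau_x)_\gamma$. The forms $\tau_x$ are positive multiples of each other on overlaps, and $Z_P^{\tau_x}=0$ by \eqref{eq:formula}.

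Take a locally finite partition of unity $\{\rho_x\}$ on $S$ with $\operatorname{supp}\rho_x\subset U_x\cap S$, and put $K_x=\pi^{-1}(\operatorname{supp}\rho_x)$. The sets $K_x\setminus U_x$ are closed in $N_0$, form a locally finite family, and do not meet $S$. Therefore
\[
N:=N_0\setminus\bigcup_x\,(K_x\setminus U_x)
\]
is an open neighborhood of $S$. Since $K_x\cap N\subset U_x$, each $(\pi^*\rho_x)\tau_x$ extends smoothly by zero to $N$, and
\[
\tau:=\sum_x(\pi^*\rho_x)\,\tau_x
\]
is a leaf-wise volume form on $N$. A vector field $P^\sharp\dd f$ preserves each $\tau_x$. Being vertical, it also preserves each $\pi^*\rho_x$. Hence it preserves $\tau$, that is, $Z_P^\tau=0$.
\end{proof}

\end{document}
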